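\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Intersective sets and colorings of the primes]{An intersective set that is not\\ chromatically prime intersective}
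\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $R\subset\N$ is \emph{intersective} if it meets $A-A$ whenever $A\subset \N$ has positive upper density. Bienvenu, Griesmer, Le and L\^e showed that an intersective set can miss the difference set of a relatively dense set of primes. They asked whether it can miss the difference sets of all classes of a finite partition of the primes. We show that it can, and we examine how much of this is due to sparseness alone. We prove:
\begin{enumerate}
\item There are an intersective set $R$ and a coloring of the primes with eight colors in which no two primes of the same color differ by an element of $R$.
\item Every infinite set of zero Banach density has a subset of upper relative density at least $1-\epsilon$ whose difference set misses an intersective set.
\item There are arbitrarily sparse sets $E$ such that, in every finite coloring of $E$, every intersective set contains a difference of two elements of the same color.
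\end{enumerate}
These results answer four questions of those authors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Intersectivity relative to a sparse set}

We write $\N=\{1,2,\ldots\}$ and $[N]=\{1,\ldots,N\}$, and $\P$ denotes the set of primes. For an infinite set $E\subset\N$ and $A\subset E$, the upper density of $A$ relative to $E$ and the upper Banach density of $A$ are
\[
\overline d_E(A)=\limsup_{N\to\infty}\frac{|A\cap[N]|}{|E\cap[N]|},
\qquad
d^*(A)=\lim_{N\to\infty}\max_{M\ge 0}\frac{|A\cap(M+[N])|}{N}.
\]
We write $d_E(A)$ when the $\limsup$ is a limit, and we abbreviate $\overline d_\N$ to $\overline d$. A subset of $\N$ is \emph{thick} if it contains intervals of every length, and a set is \emph{syndetic} if it meets every thick set. The following terminology is taken from \cite{BGLL}.

\begin{definition}
A set $R\subset\N$ is \emph{$E$-intersective} if it meets $A-A$ whenever $A\subset E$ and $\overline d_E(A)>0$. It is \emph{chromatically $E$-intersective} if every finite coloring of $E$ has two elements of the same color whose difference lies in $R$. We drop the prefix when $E=\N$, and replace it by the word \emph{prime} when $E=\P$.
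\end{definition}

Thick sets are intersective. So are the squares and the shifted primes $\P\pm1$, by theorems of Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar}. The squares, the shifted primes and their polynomial generalizations are also prime intersective \cite{Le,LP,Rice}, and L\^e \cite[Problem 6]{LeSurvey} asked whether an intersective set can fail to be so. Bienvenu, Griesmer, Le and L\^e settled this as follows.

\begin{theorem}[{\cite[Theorem B]{BGLL}}]\label{thm:old}
Some set $A\subset\P$ with $d_\P(A)=1$ has a difference set that is not syndetic. Hence there is a thick set, and so an intersective set, that is not prime intersective.
\end{theorem}

\subsection{Separating intersective sets and chromatically prime intersective sets}

Every finite partition of $\P$ has a class of positive upper relative density, so failing to be chromatically prime intersective is a stronger property than failing to be prime intersective. The sets in Theorem \ref{thm:old} do not have it. Indeed, \cite[Theorem F]{BGLL} deduces from the Maynard--Tao theorem \cite{May} that all thick sets are chromatically prime intersective. This left the following problem.

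\begin{question}[{\cite[Questions 7.2 and 7.3]{BGLL}}]\label{q:main}
Are all chromatically intersective sets chromatically prime intersective? Is this true at least of all intersective sets?
\end{question}

Our main result answers both parts in the negative.

\begin{Maintheorem}\label{thm:A}
There are an intersective set $R\subset\N$ and a partition $\P=E_1\cup\cdots\cup E_8$ such that
\[
R\cap(E_i-E_i)=\varnothing\qquad(1\le i\le 8).
\]
Moreover, $R$ can be found inside any prescribed thick set.
\end{Maintheorem}

The only property of $\P$ that we use is that, modulo each prime, some residue class contains only finitely many of its elements (see Proposition \ref{prop:general}). If we prescribe the thick set from Theorem \ref{thm:old}, we get a partition into nine classes, one of which has relative density $1$.

By \cite[Theorem E]{BGLL}, some chromatically prime intersective set is not intersective. With Theorem \ref{thm:A}, this shows that the following implications and their composite are the only ones between the four notions. The left vertical arrow is \cite[Theorem D]{BGLL}.
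\[
\begin{array}{ccc}
\fbox{Intersective}&\Longrightarrow&\fbox{Chromatically intersective}\\[4pt]
\Big\Uparrow&&\Big\Uparrow\\[6pt]
\fbox{Prime intersective}&\Longrightarrow&\fbox{Chromatically prime intersective}
\end{array}
\]

The proof of Theorem \ref{thm:A} starts from a simple coloring. Given a finite set $P$ of odd primes, color each integer that has no factor in $P$ by the parity of the sum of its least residues modulo the primes of $P$. If $\sum_{p\in P}1/p$ is large in terms of $\delta$, then every set of density $\delta$ has a difference that is never monochromatic. As in K\v r\'\i\v z's construction \cite{Kriz}, we then join finite pieces, here one for each density $\delta=1/j$. The difficulty is that the obvious way of doing this doubles the number of colors at each step.

To keep the number bounded, we cut $\Z$ into blocks in such a way that the differences chosen earlier act only within blocks. Blocks with few primes are handled by the parity coloring. Blocks with many primes satisfy a sieve condition of large dimension. We choose the new differences at random so that these blocks form a graph of small growth, and we prove that this graph is $4$-colorable.

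\subsection{Arbitrary sets of zero Banach density}

An intersective set meets $A-A$ whenever $d^*(A)>0$. Indeed, it is a set of measurable recurrence \cite{Ber}, and Furstenberg's correspondence principle \cite{Fur} applies. So Theorem \ref{thm:A} can hold with $E$ in place of $\P$ only if $d^*(E)=0$. One may ask whether this condition suffices, either for density or for chromatic intersectivity. In the density setting there is a complete answer with a short proof.

\begin{Maintheorem}\label{thm:B}
For an infinite set $E\subset\N$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every intersective set is $E$-intersective.
\item Every thick set is $E$-intersective.
\item Every $A\subset E$ with $\overline d_E(A)>0$ satisfies $d^*(A)>0$.
\end{enumerate}
Moreover, if $d^*(E)=0$ and $\epsilon>0$, then there is $A\subset E$ with $\overline d_E(A)\ge1-\epsilon$ such that $E-A$ is not syndetic.
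\end{Maintheorem}

This answers \cite[Question 7.5]{BGLL} in the negative and \cite[Question 7.6]{BGLL} in the affirmative. The last assertion was proved in \cite[Proposition 4.1]{BGLL}, with a stronger conclusion, for sets whose closure in the Bohr compactification has measure zero. By \cite[Proposition 3.2]{BGLL}, one cannot take $\epsilon=0$.

In the chromatic setting, no degree of sparseness suffices. Thus Theorem \ref{thm:A} depends on the arithmetic of the primes and not only on their number.

\begin{Maintheorem}\label{thm:C}
Let $\psi:\N\to[1,\infty)$ be nondecreasing and unbounded. There is a set $E\subset\N$, with $|E\cap I|\le\psi(|I|)$ for every nonempty finite interval $I\subset\Z$, such that every chromatically intersective set is chromatically $E$-intersective.
\end{Maintheorem}

The proof is a compactness argument about list colorings.

\medskip
\textbf{Outline of the paper.}
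Section \ref{sec:blocks} constructs the differences used at a single density. Section \ref{sec:sieve} proves the growth estimate, and Section \ref{sec:four} the $4$-coloring result. These three sections are logically independent, and they are combined in Section \ref{sec:proofA} to prove Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:proofB} and \ref{sec:proofC}. Section \ref{sec:open} lists what remains open, including the least possible number of colors in Theorem \ref{thm:A}.

\section{Intersectivity at a fixed density}\label{sec:blocks}

\subsection{Preliminaries}

Let $V$ and $S$ be subsets of an abelian group, with $0\notin S$. We write $\Cay(V,S)$ for the graph on $V$ in which $x$ and $x'$ are adjacent if $x-x'\in \pm S$, where $\pm S=S\cup(-S)$. Thus $R$ is chromatically $E$-intersective exactly when $\Cay(E,R)$ has no proper coloring with finitely many colors.

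For a finite set $P$ of primes, put $G_P=\prod_{p\in P}\F_p$. We identify this ring with $\Z/Q\Z$, where $Q=\prod_{p\in P}p$. Its group of units $G_P^\times$ consists of the elements with no zero coordinate. The symbol $\E$ denotes an expectation or an average over a finite set.

\subsection{A coloring with two colors}

For a finite set $P$ of odd primes, let $Y_P\subset G_P$ be the set of vectors that have all coordinates in $\{0,1,-1\}$ and an odd number of nonzero coordinates. The next lemma is close in spirit to the theorem of Bollob\'as, Kindler, Leader and O'Donnell \cite{BKLO} that coordinate hyperplanes are the cheapest way to cut all noncontractible cycles in the discrete $\ell^\infty$ torus.

\begin{lemma}\label{lem:wall}
Let $P$ be a finite set of odd primes.
\begin{enumerate}[label=(\roman*)]
\item The graph $\Cay(G_P^\times,Y_P)$ is bipartite.
\item If $A\subset G_P$ and $(A-A)\cap Y_P=\varnothing$, then $|A|\le|G_P|\prod_{p\in P}(1+1/p)^{-1}$.
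\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent the coordinates of $x\in G_P^\times$ by integers $x_p\in[p-1]$, and color $x$ by the parity of $\sum_px_p$. Along an edge, an odd number of the integers $x_p$ change by $\pm1$ and the others do not change.

(ii) Write $P=\{p_1,\ldots,p_k\}$, and let $e_1,\ldots,e_k$ be the coordinate vectors of $G_P$. In $G_P\times\Z/2\Z$, put $t_j=(e_j,1)$ and $\iota=(0,1)$. Then $t_j$ has order $2p_j$ and $p_jt_j=\iota$. Define
\[
A_0=A\times\{0\},\qquad A_j=A_{j-1}+\{0,t_j\}\quad(1\le j\le k).
\]
If $\iota\in A_j-A_j$, then $A-A$ contains a vector $\sum_i\epsilon_ie_i$ with $\epsilon_i\in\{0,\pm1\}$ and $\sum_i\epsilon_i$ odd, which is excluded. So $A_j$ and $A_j+\iota$ are disjoint for every $j$.

It follows that $A_{j-1}$ contains at most $p_j$ of the $2p_j$ points of each coset of $\langle t_j\rangle$. If it meets the coset, then $A_j$ contains at least one more point of that coset. Hence $|A_j|\ge(1+1/p_j)|A_{j-1}|$. Since $|A_k|\le|G_P|$, the result follows.
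\end{proof}

\subsection{A small set of steps with no short relations}

We now show that the differences can be restricted much further in a second group, at little cost in density. The first step is a sampling argument of the kind used by Alon and Roichman \cite{AR}.

\begin{lemma}\label{lem:steps}
Let $\eta>0$. For all sufficiently large $D$ there is a set $S\subset\{0,\pm1\}^D\subset\Z^D$ with $|S|=D^2$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\sum_{s\in S}n_ss=0$, where $n_s\in\Z$ and $\sum_s|n_s|\le\sqrt D$, then all $n_s$ vanish.
\item For every $\theta\in(\R/\Z)^D$,
\[
\Big|\E_{s\in S}\,e^{2\pi i s\cdot\theta}-\prod_{l=1}^D\cos^2(\pi\theta_l)\Big|\le\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $D^2$ vectors at random, with all coordinates independent and equal to $-1,0,1$ with probabilities $1/4,1/2,1/4$. A given nontrivial linear relation determines one of the vectors from the others, so it holds with probability at most $2^{-D}$. At most $(2D^2+1)^{\sqrt D}=2^{o(D)}$ relations have to be considered. So with probability $1-o(1)$ none of them holds, and in particular the vectors are distinct.

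The expectation of $e^{2\pi is\cdot\theta}$ is the product in (ii). By Hoeffding's inequality, the error at a given $\theta$ exceeds $\eta/2$ with probability at most $4\exp(-\eta^2D^2/32)$. So with probability $1-o(1)$ it is at most $\eta/2$ at all $D^{2D}$ points of $(D^{-2}\Z/\Z)^D$. Moving $\theta$ to the nearest such point changes each of the two terms by $O(1/D)$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $0<\delta\le1$, and let $P$ be a finite set of odd primes with $\prod_{p\in P}(1+1/p)\ge4/\delta$. Let $S$ be as in Lemma \ref{lem:steps} with $\eta=\delta^3/(64|G_P|^2)$, and let $\phi:\Z^D\to G$ be any homomorphism to a finite abelian group. If $A\subset G_P\times G$ and $|A|\ge\delta|G_P||G|$, then $A-A$ meets $Y_P\times\phi(S)$.
\end{lemma}

\begin{proof}
Suppose not. For $u\in G_P$, let $A_u=\{x\in G:(u,x)\in A\}$ and
\[
g_u(x)=\E_{\omega\in\{0,1\}^D}1_{A_u}(x+\phi(\omega)).
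\]
For a character $\chi$ of $G$, write $\chi(\phi(n))=e^{2\pi in\cdot\theta}$. Then $|\E_\omega\chi(\phi(\omega))|^2=\prod_l\cos^2(\pi\theta_l)$. Fourier expansion, Lemma \ref{lem:steps}(ii) and Parseval's identity therefore give
\[
\big|\E_x\,g_u(x)g_v(x)-\E_{s\in S}\E_x\,1_{A_u}(x)1_{A_v}(x+\phi(s))\big|
\le\eta\sum_\chi\big|\widehat{1_{A_u}}(\chi)\widehat{1_{A_v}}(\chi)\big|\le\eta.
\]
If $v-u\in Y_P$, the second average vanishes, and so $\E_x\,g_u(x)g_v(x)\le\eta$.

Put $C_x=\{u:g_u(x)\ge\delta/4\}$. By Markov's inequality, the proportion of $x\in G$ for which $C_x-C_x$ meets $Y_P$ is at most $16\eta|G_P|^2/\delta^2=\delta/4$. For every other $x$, Lemma \ref{lem:wall}(ii) gives $|C_x|\le\delta|G_P|/4$, and hence $\E_u\,g_u(x)\le\delta/2$. So the density of $A$ is $\E_x\E_u\,g_u(x)\le3\delta/4$, a contradiction.
\end{proof}

\section{A random sieve with small components}\label{sec:sieve}

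The homomorphism in Lemma \ref{lem:product} is arbitrary, and in this section we choose it. From now on,
\[
\kappa=3000.
\]

\begin{proposition}\label{prop:sieve}
Let $L\in\N$, and let $D$ be sufficiently large in terms of $L$. Put $y=\exp(D^{1/20})$ and $\Omega=\{-D,\ldots,D\}^D$. Let $P$ be the set of primes in $(D^5,y]$, and let
\[
V=\{b\in G_P:\ b+h\in G_P^\times\text{ for at least $\kappa$ values of }h\in[L]\}.
\]
If $S\subset\{0,\pm1\}^D\setminus\{0\}$ and $|S|\le D^2$, then there is a homomorphism $\phi:\Z^D\to G_P$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\phi(x)\ne0$ for all $x\in\Omega\setminus\{0\}$;
\item for every $a\in G_P$, all connected components of $\Cay(H_a,S)$ have at most $y^4$ vertices, where $H_a=\{x\in\Omega:a+\phi(x)\in V\}$.
\end{enumerate}
\end{proposition}

Gethner and Stark \cite{GS} proposed using a finite sieve to break up a lattice in connection with the Gaussian moat problem, and this was recently carried out in \cite{Moat} by an entropy argument. There, as here, the sieve wins because $\sum1/p$ exceeds the entropy of one step. We need an explicit bound in growing dimension. On the other hand, we may choose the linear forms at random, which allows a direct proof.

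\begin{proof}
\noindent\textbf{Step 1: Frames.}
For $x_1,\ldots,x_i\in\Omega$, let $\langle x_1,\ldots,x_i\rangle$ consist of these points and of all points of $\Omega$ on a real line through two distinct ones. A line contains at most $2D+1$ points of $\Omega$. So for $i\le D$ this set has at most $D+\binom D2(2D+1)\le D^3$ elements.

A \emph{frame} is a sequence of points $x_1,\ldots,x_D\in\Omega$ such that
\begin{equation}\label{eq:frame}
x_{i+1}\in\big(\langle x_1,\ldots,x_i\rangle\pm S\big)\setminus\langle x_1,\ldots,x_i\rangle\qquad(1\le i<D),
\end{equation}
together with sets $\Sigma_1,\ldots,\Sigma_D\subset[L]$ of size $\kappa$. The points of a frame are distinct, and no three are collinear. The number of frames is at most
\[
(2D+1)^D(2D^5)^D2^{LD}\le D^{7D}.
\]
Any connected set $C$ of more than $D^3$ vertices of $\Cay(\Omega,S)$ contains a sequence satisfying \eqref{eq:frame}. Indeed, if $x_1,\ldots,x_i\in C$, then $C$ meets both $\langle x_1,\ldots,x_i\rangle$ and its complement, so it contains an edge between them.

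\medskip
\noindent\textbf{Step 2: Sifting the frames.}
For $p\in P$, let $\lambda_p(x)=\phi_p(x)+c_p$ be a uniformly random affine map $\Z^D\to\F_p$ with linear part $\phi_p$, chosen independently for different $p$. Put $\phi=(\phi_p)_p$ and $c=(c_p)_p$. Since $p>8D^2$, distinct points of $\Omega$ remain distinct modulo $p$, and noncollinear triples remain affinely independent. So the values of $\lambda_p$ at two distinct points of $\Omega$, or at three noncollinear ones, are independent and uniform.

Fix $a\in G_P$. Say that $p$ \emph{hits} a frame at $i$ if $a_p+\lambda_p(x_i)+h=0$ for some $h\in\Sigma_i$. As $p>L$, this has probability $\kappa/p$. Start with the family $\mathcal F$ of all frames and with $F_a=\varnothing$. For each $p\in P$ in increasing order, do the following.
\begin{enumerate}[label=(\alph*)]
\item While some point of $\Omega$ occurs in more than $y^{-3}|\mathcal F|$ frames of $\mathcal F$, add the lexicographically first such point to $F_a$ and delete from $\mathcal F$ all frames in which it occurs.
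\item Delete from $\mathcal F$ all frames hit by $p$.
\end{enumerate}
Each addition to $F_a$ multiplies $|\mathcal F|$ by at most $1-y^{-3}$, and it takes place only when $\mathcal F\neq\varnothing$. Hence
\begin{equation}\label{eq:F}
|F_a|\le1+7y^3D\log D.
\end{equation}
Call $p$ \emph{bad for $a$} if $\mathcal F\ne\varnothing$ before step (b) and that step deletes a proportion less than $\kappa D/(4p)$ of it.

\medskip
\noindent\textbf{Claim:} Conditionally on the maps $\lambda_q$ with $q<p$, the probability that $p$ is bad for $a$ is at most $p^{-3/2}$.

\smallskip
The conditioning determines the family $\mathcal F$ before step (b), and we may assume that it is nonempty. For a frame, let $N$ be the number of indices at which $p$ hits it. Let $X$ and $X'$ be the averages over $\mathcal F$ of $N$ and of $\binom N3$. Since $1_{N\ge1}\ge\frac12\big(N-\binom N3\big)$, the proportion deleted is at least $(X-X')/2$.

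Put $\tau=\kappa D/p$. Then $\E X=\tau$, and $\E X'=\binom D3(\kappa/p)^3\le\tau^3/6$ by independence at triples. Write $X=\sum_{x\in\Omega}X_x$, where $X_x$ is the proportion of frames that are hit at an index $i$ with $x_i=x$. Each $X_x$ is a function of $\lambda_p(x)$, so these variables are pairwise independent. Step (a) ensures that $0\le X_x\le y^{-3}$, and therefore $\Var X\le y^{-3}\tau$.

If $p$ is bad, then $X<3\tau/4$ or $X'>\tau/4$. By the inequalities of Chebyshev and Markov, this has probability at most
\[
\frac{16}{y^3\tau}+\frac23\tau^2\le p^{-2}+\frac23\tau^2\le\tau^2\le p^{-3/2},
\]
since $p>D^5\ge(\kappa D)^4$. The claim is proved.

\medskip
\noindent\textbf{Step 3: All translates at once.}
Let $\beta_a(t)$ be the sum of $\log p$ over the primes $p\le t$ in $P$ that are bad for $a$. By the claim and successive conditioning,
\[
\E\exp\big(\tfrac32\beta_a(t)\big)\le2^{\pi(t)}.
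\]
Now $\beta_a(t)$ depends on $a$ only through the coordinates $a_p$ with $p\le t$. By the prime number theorem, there are at most $e^{(1+o(1))t}$ choices for these. So for $t\ge D^5$,
\[
\Pr\big(\beta_a(t)>3t/4\text{ for some }a\big)\le e^{(1+o(1))t}\,2^{\pi(t)}e^{-9t/8}\le e^{-t/10}.
\]
The sum of these bounds over all integers $t\ge D^5$ is $o(1)$ as $D\to\infty$. Also, (i) fails with probability at most $|\Omega|/|G_P|=o(1)$. We may therefore fix the maps $\lambda_p$ so that (i) holds and $\beta_a(t)\le3t/4$ for all $a$ and all real $t\ge D^5$.

Put $\mu=\log\log y-\log\log D^5=(1/20+o(1))\log D$. For every $a$, partial summation gives
\[
\sum_{p\text{ bad for }a}\frac1p=\frac{\beta_a(y)}{y\log y}+\int_{D^5}^y\beta_a(t)\frac{1+\log t}{(t\log t)^2}\,dt\le\frac34\mu+O(1),
\]
whereas $\sum_{p\in P}1/p=\mu+O(1)$ by Mertens' theorem. So the primes of $P$ that are not bad for $a$ have reciprocal sum at least $\frac1{100}\log D$. At the end of the procedure,
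\[
|\mathcal F|\le D^{7D}\exp\Big(-\frac{\kappa D}{400}\log D\Big)=D^{-D/2}<1.
\]
Thus, for every $a$, all frames are deleted.

\medskip
\noindent\textbf{Step 4: The components.}
Suppose that $\Cay(H_{a+c}\setminus F_a,S)$ has a component with more than $D^3$ vertices. By Step 1, it contains points $x_1,\ldots,x_D$ satisfying \eqref{eq:frame}. By the definition of $H_{a+c}$, we can choose each $\Sigma_i$ so that $a+c+\phi(x_i)+h\in G_P^\times$ for all $h\in\Sigma_i$. The resulting frame avoids $F_a$ and is hit by no prime. It is then never deleted, a contradiction.

All degrees are at most $2D^2$. So by \eqref{eq:F}, every component of $\Cay(H_{a+c},S)$ has at most $D^3+|F_a|(1+2D^5)\le y^4$ vertices. Since $a+c$ ranges over all of $G_P$, this proves (ii).
\end{proof}

\section{Four colors for directed graphs of small growth}\label{sec:four}

In a directed graph, distances, balls $B(x,r)$ and proper colorings refer to the underlying undirected graph. A walk may traverse arcs in either direction. Its \emph{height} is the number of forward steps minus the number of backward steps.

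\begin{proposition}\label{prop:four}
Let $n$ be a sufficiently large integer, and let $\mathcal G$ be a finite directed graph. Suppose that every ball of radius $n^8$ has at most $2^n$ vertices, and that every closed walk of length at most $n^8$ has height $0$. Then $\mathcal G$ has a proper $4$-coloring.
\end{proposition}

Fix such a graph, and put
\[
m=2n^2,\qquad K=m^3,\qquad M=18K,
\]
so that $4nM\le n^8$. We first cover $\mathcal G$ by regions on which height can be defined consistently. The construction uses the random partitions of Calinescu, Karloff and Rabani \cite{CKR}, analyzed as in \cite{MN} and combined with the local lemma as in \cite{KL}. We need the symmetric Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others, and if $ep(d+1)\le1$, then with positive probability none of them occurs.

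\begin{lemma}\label{lem:cover}
There are functions $w_1,\ldots,w_m$ with values in $[0,1]$ and $h_1,\ldots,h_m$ with values in $\Z$, defined on the vertices of $\mathcal G$, such that:
\begin{enumerate}[label=(\roman*)]
\item for every vertex $x$, there is $i$ with $w_i(x)=1$;
\item for every arc $x\to x'$ and every $i$, we have $|w_i(x)-w_i(x')|\le1/M$, and we have $h_i(x')=h_i(x)+1$ unless $w_i(x)=w_i(x')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_1,\ldots,r_m$ list each of the numbers $M,3M,\ldots,(2n-1)M$ exactly $2n$ times. For every $i\in[m]$ and every vertex $z$, choose a label $\xi_i(z)\in[0,1]$ uniformly and independently. Almost surely the labels are distinct. Let $W_i$ be the set of $x$ such that the vertex of $B(x,r_i+M)$ at which $\xi_i$ is largest lies in $B(x,r_i-M)$. Then
\[
\Pr(x\in W_i)=\frac{|B(x,r_i-M)|}{|B(x,r_i+M)|}.
\]
The product of these ratios over the $n$ different radii is $1/|B(x,2nM)|\ge2^{-n}$, so one of them is at least $1/2$. Hence $x$ lies in no $W_i$ with probability at most $2^{-2n}$. This event depends only on the labels in $B(x,2nM)$, so it is mutually independent of the corresponding events for the vertices outside $B(x,4nM)$. Since $e\cdot2^{-2n}\cdot2^n\le1$, the local lemma allows us to fix labels for which the sets $W_i$ cover all vertices.

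Put $w_i(x)=\max\{0,1-\dist(x,W_i)/M\}$. Let $z_i(x)$ be the vertex of $B(x,r_i)$ at which $\xi_i$ is largest, and let $h_i(x)$ be the height of a shortest walk from $z_i(x)$ to $x$. Only the last assertion of (ii) needs proof. If $w_i(x)>0$ or $w_i(x')>0$, then $x$ and $x'$ are both within distance $M$ of some $x_0\in W_i$. The balls $B(x,r_i)$ and $B(x',r_i)$ then contain $B(x_0,r_i-M)$ and are contained in $B(x_0,r_i+M)$. So $z_i(x)=z_i(x')$. The two shortest walks and the arc form a closed walk of length at most $2r_i+1\le n^8$, whose height $h_i(x)+1-h_i(x')$ must vanish.
\end{proof}

We now merge the functions $h_i$ into one real function that increases by about $1$ along arcs, away from an independent set. This is a finite analogue of Lindenstrauss's construction of a continuous tower from a marker set \cite[Section 3]{Lin}.

\begin{proof}[Proof of Proposition \ref{prop:four}]
Choose distinct primes $q_1,\ldots,q_m\in(m,m^2]$. For a vertex $x$ and $j\in\Z$, put
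\[
\sigma_x(j)=\max_{i\in[m]}\ w_i(x)\,1_{q_i\mid h_i(x)+j},\qquad \rho_x(j)=\sigma_x(j)-\sigma_x(j+1).
\]
For every arc $x\to x'$, Lemma \ref{lem:cover}(ii) gives $|\sigma_{x'}(j)-\sigma_x(j+1)|\le1/M$. Hence
\begin{equation}\label{eq:rho}
|\rho_{x'}(j)-\rho_x(j+1)|\le2/M\qquad(j\in\Z).
\end{equation}

The set $I=\{x:\rho_x(0)>2/3\}$ is independent. Indeed, an arc $x\to x'$ inside $I$ would give
\[
1\ge\sigma_x(0)-\sigma_x(2)=\rho_x(0)+\rho_x(1)>4/3-2/M>1.
\]

Next, every vertex $x$ has $\rho_x(j)=1$ for some $0\le j<K$. To see this, take $i$ with $w_i(x)=1$, and consider the first $m$ integers $j\ge0$ with $q_i\mid h_i(x)+j$. They are less than $K$, and each has $\sigma_x(j)=1$. If $i'\ne i$, they are distinct modulo $q_{i'}$, so at most one of them satisfies $q_{i'}\mid h_{i'}(x)+j+1$. If $i'=i$, none of them does. Therefore one of them has $\sigma_x(j+1)=0$.

Define
\[
N(x)=\max_{j\ge0}\big(3K\rho_x(j)-j\big).
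\]
By the previous paragraph, $N(x)>2K$. If $x\notin I$, then the term $j=0$ is at most $2K$, so
\[
N(x)+1=\max_{j\ge0}\big(3K\rho_x(j+1)-j\big).
\]
By \eqref{eq:rho}, every arc $x\to x'$ with $x\notin I$ thus satisfies $|N(x')-N(x)-1|\le6K/M=1/3$. Along such an arc, $\frac32N$ increases by an amount in $[1,2]$, and so $\lfloor\frac32N\rfloor$ increases by $1$ or $2$. Color each $x\notin I$ by $\lfloor\frac32N(x)\rfloor\bmod3$, and give $I$ the fourth color.
\end{proof}

\section{Joining the pieces and proof of Theorem \ref{thm:A}}\label{sec:proofA}

\subsection{The inductive step}

Let $U(Q)$ be the set of integers coprime to $Q$, and let $\Gamma=\Z/2\Z\times\Z/4\Z$. For $R\subset\Z\setminus\{0\}$, we say that $Q$ \emph{colors} $R$ if $\Cay(U(Q),R)$ has a $Q$-periodic proper coloring with values in $\Gamma$. Every positive multiple of $Q$ then colors $R$ as well. A \emph{short odd relation} in $R$ is an equation $\pm r_1\pm\cdots\pm r_k=0$ with $k\le\kappa$ odd and with $r_1,\ldots,r_k\in R$ not necessarily distinct.

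\begin{proposition}\label{prop:step}
Let $R\subset\N$ be a finite set that has no short odd relation and is colored by some integer. Let $0<\delta\le1$. Then there are $Q\in\N$ and $Z\subset\Z\setminus\{0\}$, with $Z=-Z=Z+Q$, such that:
\begin{enumerate}[label=(\roman*)]
\item every set of integers that meets at least $\delta Q$ residue classes modulo $Q$ has two elements whose difference is in $Z$;
\item $R\cup Z$ has no short odd relation;
\item $Q$ colors $R\cup Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell=\max(R\cup\{1\})$. Choose $Q_0>\kappa\ell$ that is divisible by $(\ell+1)!$ and colors $R$. Let $c_0=(\alpha,\beta):U(Q_0)\to\Gamma$ be a corresponding coloring.

Choose a finite set $P_1$ of primes greater than $Q_0$ with $\prod_{p\in P_1}(1+1/p)\ge4/\delta$, and let $Q_1$ be their product. Take $D>Q_1$ sufficiently large, and let $S$ be given by Lemma \ref{lem:steps} with $\eta=\delta^3/(64Q_1^2)$. Apply Proposition \ref{prop:sieve} with $L=Q_0$. We write $P_2$ for the set of primes that appears there and $Q_2$ for their product, and we keep the notation $V,\phi,y,H_a$. The integers $Q_0,Q_1,Q_2$ are pairwise coprime. Put $Q=Q_0Q_1Q_2$ and
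\[
Z=\{z\in Q_0\Z:\ z\bmod Q_1\in Y_{P_1},\ \ z\bmod Q_2\in\pm\phi(S)\}.
\]

\smallskip
\noindent\textbf{Proof of (i).}
Within some class modulo $Q_0$, the set meets at least $\delta Q_1Q_2$ classes modulo $Q_1Q_2$. Now apply Lemma \ref{lem:product}.

\smallskip
\noindent\textbf{Proof of (ii).}
Consider a vanishing signed sum of at most $\kappa$ elements of $R\cup Z$. The sum of the terms from $R$ is divisible by $Q_0$ and has absolute value less than $Q_0$. So it vanishes, and the number of these terms is even.

The terms from $Z$ then also sum to zero. View their reductions modulo $Q_1$ as integer vectors with entries in $\{0,\pm1\}$. All primes of $P_1$ exceed $\kappa$, so these vectors sum to zero in $\Z^{P_1}$. Each has an odd coordinate sum, so their number is even too.

\smallskip
\noindent\textbf{Proof of (iii).}
Make $V$ into a directed graph with an arc $b\to b+\phi(s)$ whenever $s\in S$ and both ends lie in $V$. A closed walk of length at most $\sqrt D$ gives a signed sum of elements of $S$ that lies in $\Omega\cap\ker\phi=\{0\}$. By Lemma \ref{lem:steps}(i), the walk has height $0$. A walk of length at most $D$ that starts at $a\in V$ is the image, under $x\mapsto a+\phi(x)$, of a walk in $\Cay(H_a,S)$ that starts at $0$. So balls of radius $D$ have at most $y^4=\exp(4D^{1/20})$ vertices. Proposition \ref{prop:four} therefore applies with $n=\lfloor D^{1/16}\rfloor$, and gives a proper coloring
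\[
g:V\to\Z/4\Z\quad\text{of}\quad\Cay(V,\phi(S)).
\]
By Lemma \ref{lem:wall}(i), there is also a $Q_1$-periodic proper coloring $f:U(Q_1)\to\{0,1\}$ of $\Cay(U(Q_1),Z)$.

Partition $\Z$ into the \emph{blocks} $b+[Q_0]$ with $b\equiv1\pmod{Q_0}$, and write $b(x)$ for the value of $b$ whose block contains $x$. The first $\ell$ elements of each block are congruent to $2,\ldots,\ell+1$ modulo $Q_0$, so they are not in $U(Q_0)$. Consequently every edge of $\Cay(U(Q),R)$ lies within a block.

Call the block $b+[Q_0]$ \emph{crowded} if $b\bmod Q_2\in V$, and \emph{light} otherwise. A light block contains fewer than $\kappa$ elements of $U(Q)$. As $R$ has no short odd relation, these elements induce a bipartite subgraph of $\Cay(U(Q),R)$. Choose proper colorings $\gamma$ of these subgraphs with values in $\{0,1\}$, in the same way on blocks that differ by a multiple of $Q$. For $x\in U(Q)$, define
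\[
c(x)=\begin{cases}
\big(\alpha(x),\ \beta(x)+g(b(x)\bmod Q_2)\big)&\text{if the block of $x$ is crowded},\\[2pt]
\big(\alpha(x)+1,\ \gamma(x)+2f(x)\big)&\text{if the block of $x$ is light}.
\end{cases}
\]
This map $c:U(Q)\to\Gamma$ is $Q$-periodic. Let $x,x'\in U(Q)$. We check that $c(x)\neq c(x')$ when $x'-x\in R\cup Z$.

\smallskip
\noindent\textbf{Case 1}: $x'-x\in R$. The two points lie in the same block. If it is crowded, then $c(x')-c(x)=c_0(x')-c_0(x)\ne0$. If it is light, then $\gamma(x)\ne\gamma(x')$, so the second coordinates have different parities.

\smallskip
\noindent\textbf{Case 2}: $x'-x=z\in Z$. Since $Q_0\mid z$, we have $c_0(x')=c_0(x)$ and $b(x')=b(x)+z$. If both blocks are crowded, then $b(x)$ and $b(x')$ reduce to adjacent vertices of $\Cay(V,\phi(S))$, so the second coordinates differ. If exactly one block is crowded, then the first coordinates differ. If both are light, then $f(x)\ne f(x')$, so one second coordinate is in $\{0,1\}$ and the other is in $\{2,3\}$.
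\end{proof}

\subsection{Passing to the infinite set}

Theorem \ref{thm:A} is the case $E=\P$, $a_p=0$ of the following result.

\begin{proposition}\label{prop:general}
Let $E\subset\N$. Suppose that for every prime $p$, some class $a_p\bmod p$ contains only finitely many elements of $E$. Then every thick set $T$ contains an intersective set $R$ such that $\Cay(E,R)$ has a proper $8$-coloring.
\end{proposition}

\begin{proof}
For every $w$ we have $d^*(E)\le\prod_{p\le w}(1-1/p)$, so $d^*(E)=0$.

We construct finite sets $\varnothing=R_0\subset R_1\subset\cdots\subset T$, each satisfying the hypotheses of Proposition \ref{prop:step}, and integers $0=X_0<X_1<\cdots$. Given $R_{j-1}$, apply that proposition with $\delta=1/j$ to obtain a modulus $Q_j$ and a set $Z_j$. Let $c_j$ be the resulting coloring of $\Cay(U(Q_j),R_{j-1}\cup Z_j)$. Take an integer $t_j$ with $t_j\equiv a_p\pmod p$ for all $p\mid Q_j$. As the complement of $E$ is thick, we can choose $X_j>X_{j-1}$ so that
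\begin{gather}
x-t_j\in U(Q_j)\quad\text{for all }x\in E\text{ with }x>X_j,\label{eq:units}\\
E\cap(X_j,X_j+r]=\varnothing\quad\text{for all }r\in R_{j-1}.\label{eq:gap}
\end{gather}

The set
\[
T_j=\{s\in T:E\cap(s+[X_j])=\varnothing\}
\]
is thick, since it is obtained from $T$ by removing a set of upper Banach density zero. We can therefore choose, one after another, positive integers $x_1<\cdots<x_{Q_j}$ such that $x_u\equiv u\pmod{Q_j}$ and $x_v-x_u\in T_j$ for all $u<v$. Put
\[
S_j=Z_j\cap\{x_v-x_u:u<v\},\qquad R_j=R_{j-1}\cup S_j.
\]
Since $R_j\subset R_{j-1}\cup Z_j$, the construction can continue. Let $R=\bigcup_jS_j$.

To see that $R$ is intersective, let $\overline d(A)>1/j$, and consider the integers $x_u$ chosen at stage $j$. By averaging, there is $n$ such that $n+x_u\in A$ for at least $Q_j/j$ values of $u$. By Proposition \ref{prop:step}(i), two of these elements differ by an element of $Z_j$, and hence of $S_j$.

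Now let $x<x'$ be the ends of an edge of $\Cay(E,R)$. Say $x'-x\in S_i$ and $X_j<x\le X_{j+1}$. Since $S_i\subset T_i$, we have $x>X_i$, and so $1\le i\le j$. Thus $x'-x\in R_j$, and \eqref{eq:gap} at stage $j+1$ gives $x'\le X_{j+1}$. In other words, every edge lies within an interval $(X_j,X_{j+1}]$ with $j\ge1$, and its length then belongs to $R_j$. By \eqref{eq:units}, we may give $x\in E\cap(X_j,X_{j+1}]$ the color $c_j(x-t_j)$. Coloring $E\cap[X_1]$ arbitrarily, we obtain a proper coloring with $|\Gamma|=8$ colors.
\end{proof}

\begin{remark}\label{rem:two}
At a single density, two colors suffice. Given $\delta>0$, choose a finite set $P$ of odd primes with $\prod_{p\in P}(1+1/p)>1/\delta$. Carry out only the first stage of the proof above, using Lemma \ref{lem:wall} in place of Proposition \ref{prop:step}. The result is a finite set $R$ that meets $A-A$ whenever $\overline d(A)>\delta$ and for which $\Cay(\P,R)$ is bipartite.
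\end{remark}

\section{Random thick sets and proof of Theorem \ref{thm:B}}\label{sec:proofB}

We choose the thick set at random. The use of Fatou's lemma to pass to upper relative density follows \cite[Sections 4 and 5]{BGLL}.

\begin{lemma}\label{lem:thick}
Let $E\subset\N$ be infinite, let $F\subset E$ satisfy $d^*(F)=0$, and let $\epsilon>0$. There are a set $A\subset F$ with $\overline d_E(A)\ge(1-\epsilon)\overline d_E(F)$ and a thick set $T$ disjoint from $F-A$.
\end{lemma}

\begin{proof}
For each $k\in\N$, choose $L_k$ so that every interval of $L_k$ positive integers contains at most $\epsilon2^{-k}L_k/k$ elements of $F$. Choose $t_k\in[L_k]$ uniformly and independently, and put
\[
T=\bigcup_{k\ge1}(t_k+[k]),\qquad A=\{a\in F:(a+T)\cap F=\varnothing\}.
\]
Then $T$ is thick and disjoint from $F-A$. For $a\in F$ and $j\in[k]$, the probability that $a+t_k+j\in F$ is at most $\epsilon2^{-k}/k$. Hence $\Pr(a\in A)\ge1-\epsilon$. By Fatou's lemma for bounded functions,
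\[
\E\,\overline d_E(A)\ge\limsup_{N\to\infty}\frac{\E|A\cap[N]|}{|E\cap[N]|}\ge(1-\epsilon)\overline d_E(F).
\]
So some choice of the $t_k$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Thick sets are intersective, so (i) implies (ii). If (iii) fails for a set $F\subset E$, then Lemma \ref{lem:thick} with $\epsilon=1/2$ shows that (ii) fails. As recalled in the introduction, an intersective set meets $A-A$ whenever $d^*(A)>0$, so (iii) implies (i). The last assertion is Lemma \ref{lem:thick} with $F=E$.
\end{proof}

\section{List colorings and proof of Theorem \ref{thm:C}}\label{sec:proofC}

\subsection{The set \texorpdfstring{$E$}{E}}

Call $H\subset\Z$ \emph{thin} if $|H\cap I|\le\psi(|I|)$ for every nonempty finite interval $I$. This property is invariant under translation. It also has the following stability, because an interval that meets two of the sets $H_i$ has at least $\Delta$ elements.
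\begin{itemize}
\item[$(*)$] If $H_1,\ldots,H_k$ are finite thin sets at mutual distance at least $\Delta$, and $\psi(\Delta)\ge\sum_i|H_i|$, then $\bigcup_iH_i$ is thin.
\end{itemize}
Enumerate the nonempty finite thin sets, and place a translate of each in $\N$, far to the right of those already placed. By $(*)$, we obtain a thin set $E\subset\N$ that contains a translate of every finite thin set.

We need a standard consequence of chromatic intersectivity; compare \cite[Theorem B]{Het}.

\begin{lemma}\label{lem:cube}
Let $R$ be chromatically intersective, and let $k,\Delta\in\N$. For every finite coloring of $\N$ there are $b\in\N$ and $s_1,\ldots,s_k\in R$ such that the $2^k$ sums $b+\sum_i\epsilon_is_i$, $\epsilon_i\in\{0,1\}$, have the same color and are at mutual distance at least $\Delta$.
\end{lemma}

\begin{proof}
Fix the number of colors, and induct on $k$ from the trivial case $k=0$. By the inductive hypothesis and compactness, there is $N$ such that every coloring of $[N]$ contains a configuration of the required kind with $k-1$ steps. Given a coloring $c$ of $\N$, recolor $n$ by the tuple $(c(n+1),\ldots,c(n+N))$ together with the class of $n$ modulo $N+\Delta$. Some $n$ and $n+s_k$ with $s_k\in R$ receive the same new color, and then $s_k\ge N+\Delta$. Take a configuration with $k-1$ steps in $n+[N]$, together with its translate by $s_k$.
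\end{proof}

\subsection{Splitting the lists}

The random choice in the next proof is modeled on Alon's proof that graphs of large minimum degree have large choice number \cite{Alon}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $R$ be chromatically intersective, and suppose that $\Cay(E,R)$ has a proper $r$-coloring. Then so does $\Cay(H,R)$ for every finite thin set $H$.

A \emph{list assignment} $L$ gives each integer $h$ a set $L(h)\subset[r]$. An \emph{$L$-coloring} of $H$ is a proper coloring $\gamma$ of $\Cay(H,R)$ with $\gamma(h)\in L(h)$ for all $h\in H$. Disjointness and differences of list assignments are understood pointwise. Let $m$ be the largest integer for which there are pairwise disjoint assignments $L_1,\ldots,L_m$ such that every finite thin set has an $L_j$-coloring for every $j$. The constant assignment $[r]$ shows that $m\ge1$. Singletons are thin, so $m\le r$. Fix such $L_1,\ldots,L_m$.

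The space of $(m+1)$-tuples of pairwise disjoint assignments is compact, and colorability of a finite set is a closed condition. Hence there are nonempty finite thin sets $\omega_1,\ldots,\omega_k$ with the following property. If we call an assignment $L$ \emph{adequate} when every $\omega_i$ has an $L$-coloring, then
\begin{equation}\label{eq:max}
\text{there are no $m+1$ pairwise disjoint adequate assignments.}
\end{equation}
Let $I$ be a finite interval containing all the $\omega_i$. Adequacy depends only on the lists on $I$.

Choose an integer $n>k^2|I|\log r$, and then $\Delta$ with $\psi(\Delta)\ge2^{kn}|I|$. Color $v\in\N$ by the array $(L_j(v+h))_{j\in[m],\,h\in I}$. Lemma \ref{lem:cube} gives $b\in\N$ and $s_{i,l}\in R$, for $i\in[k]$ and $l\in[n]$, such that the points obtained by adding to $b$ any subset of the $s_{i,l}$ are at mutual distance at least $\Delta+|I|$ and all have the same array. Denote this array by $(\Lambda_j(h))$. The assignments $\Lambda_1,\ldots,\Lambda_m$ on $I$ are pairwise disjoint. They are adequate, because translates of the $\omega_i$ are thin. Put
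\[
B=\Big\{b+\sum_{i=1}^ks_{i,l_i}:l_i\in[n]\Big\},\qquad
B_i=\Big\{b+\sum_{i'\ne i}s_{i',l_{i'}}:l_{i'}\in[n]\Big\}\quad(i\in[k]).
\]
These sets are pairwise disjoint, with $|B|=n^k$ and $|B_i|=n^{k-1}$. For each $v\in B$, choose $i(v)\in[k]$ uniformly and independently, and define
\[
H_0=\bigcup_{i=1}^k(B_i+\omega_i),\qquad H=H_0\cup\bigcup_{v\in B}(v+\omega_{i(v)}).
\]
By $(*)$, the set $H$ is always thin.

Fix an $L_1$-coloring $\gamma$ of $H_0$ and a point $v\in B$. For each $i$, take $u_i\in B_i$ with $v-u_i\in R$. For $h\in I$, put
\[
\Lambda(h)=\{\gamma(u_i+h):i\in[k],\ h\in\omega_i\}\subset\Lambda_1(h).
\]
The assignment $\Lambda$ is adequate, since $h\mapsto\gamma(u_i+h)$ is a $\Lambda$-coloring of $\omega_i$. Apply \eqref{eq:max} to $\Lambda,\Lambda_1\setminus\Lambda,\Lambda_2,\ldots,\Lambda_m$. It shows that some $\omega_{i_0}$ has no $(\Lambda_1\setminus\Lambda)$-coloring. But $v+h$ is adjacent to $u_i+h$ for every $i$. So an $L_1$-coloring of $H$ that extends $\gamma$ must give $v+h$ a color in $\Lambda_1(h)\setminus\Lambda(h)$ for every $h\in\omega_{i(v)}$. No such extension exists if $i(v)=i_0$.

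The index $i_0$ depends only on $\gamma$ and $v$. Thus $\gamma$ extends to $H$ with probability at most $(1-1/k)^{n^k}$. There are at most $r^{k|I|n^{k-1}}$ choices of $\gamma$, so $H$ has an $L_1$-coloring with probability at most
\[
\exp\big(k|I|n^{k-1}\log r-n^k/k\big)<1.
\]
Hence some finite thin set has no $L_1$-coloring, which contradicts the choice of $L_1$.
\end{proof}

\section{Open questions}\label{sec:open}

We have not determined the least chromatic number $r_0$ of $\Cay(\P,R)$ as $R$ ranges over the intersective sets. Theorem \ref{thm:A} gives $r_0\le8$. The inequality $r_0\ge2$ is equivalent to \cite[Conjecture 7.4]{BGLL}, and it would follow if every even number were a difference of two primes. By Remark \ref{rem:two}, two colors are enough for each fixed density.

\begin{question}
Is there an intersective set $R$ for which $\Cay(\P,R)$ is bipartite?
\end{question}

A set $R$ is a \emph{set of strong recurrence} if $\limsup_{r\in R,\,r\to\infty}\mu(B\cap T^{-r}B)>0$ for every measure preserving system $(X,\mu,T)$ and every $B$ with $\mu(B)>0$. Our proof that $R$ is intersective gives no such uniform lower bound.

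\begin{question}
Is every set of strong recurrence chromatically prime intersective?
\end{question}

Finally, Proposition \ref{prop:general} and Theorem \ref{thm:C} do not amount to a chromatic counterpart of the characterization in Theorem \ref{thm:B}. The sets treated in \cite[Proposition 4.1]{BGLL} are a natural test case.

\begin{question}
Suppose that the closure of $E\subset\N$ in the Bohr compactification of $\Z$ has Haar measure zero. Is there an intersective set that is not chromatically $E$-intersective?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Degrees and choice numbers}, Random Structures Algorithms \textbf{16} (2000), 364--368.

\bibitem{AR} N. Alon and Y. Roichman, \emph{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

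\bibitem{Ber} V. Bergelson, \emph{Sets of recurrence of $\Z^m$-actions and properties of sets of differences in $\Z^m$}, J. London Math. Soc. (2) \textbf{31} (1985), 295--304.

\bibitem{BGLL} P.-Y. Bienvenu, J. T. Griesmer, A. N. Le and T. H. L\^e, \emph{Intersective sets for sparse sets of integers}, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2024.73. Statement numbers refer to the January 2024 version of arXiv:2401.07758.

\bibitem{BKLO} B. Bollob\'as, G. Kindler, I. Leader and R. O'Donnell, \emph{Eliminating cycles in the discrete torus}, Algorithmica \textbf{50} (2008), 446--454.

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

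\bibitem{GS} E. Gethner and H. M. Stark, \emph{Periodic Gaussian moats}, Experiment. Math. \textbf{6} (1997), 289--292.

\bibitem{Het} L. Hetzel, \emph{On infinite sumsets and sets of multiple recurrence}, preprint, arXiv:2510.12906.

\bibitem{KL} R. Krauthgamer and J. R. Lee, \emph{The intrinsic dimensionality of graphs}, Combinatorica \textbf{27} (2007), 551--585.

\bibitem{Kriz} I. K\v r\'\i\v z, \emph{Large independent sets in shift-invariant graphs}, Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem{Le} T. H. L\^e, \emph{Intersective polynomials and the primes}, J. Number Theory \textbf{130} (2010), 1705--1717.

\bibitem{LeSurvey} T. H. L\^e, \emph{Problems and results on intersective sets}, Combinatorial and additive number theory (CANT 2011 and 2012), Springer, 2014, 115--128.

\bibitem{LP} H. Li and H. Pan, \emph{Difference sets and polynomials of prime variables}, Acta Arith. \textbf{138} (2009), 25--52.

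\bibitem{Lin} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{89} (1999), 227--262.

\bibitem{May} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{MN} M. Mendel and A. Naor, \emph{Ramsey partitions and proximity data structures}, J. Eur. Math. Soc. \textbf{9} (2007), 253--275.

\bibitem{Moat} OpenAI, \emph{Bounded-step walks on Gaussian primes}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Rice} A. Rice, \emph{S\'ark\"ozy's theorem for $\mathcal P$-intersective polynomials}, Acta Arith. \textbf{157} (2013), 69--89.

\bibitem{Sar} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers I, III}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149 and 355--386.

\end{thebibliography}

\end{document}
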